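# Clustering in the one-dimensional Axelrod model with any number of traits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Axelrod model on $\mathbb Z$, with $F$ features and $q$ traits per feature, is conjectured to cluster when $F>q$ and to freeze when $F<q$. Clustering was known only for $q=2$. We prove that for every $q\ge3$ the model clusters and fluctuates as soon as $F\ge q(\ln q)^C$, where $C$ is an absolute constant. The density of cultural boundaries is then of exact order $t^{-1/2}$. Together with the known fixation theorem, this gives a phase transition for every $q\ge3$ and locates it at $F=q^{1+o(1)}$.

## 1. Introduction

In Axelrod's model [1], each site $x\in\mathbb Z$ has a culture $\eta_t(x)\in\{1,\dots,q\}^F$. Two neighbours interact at a rate equal to the fraction of features on which they agree. One of the two, chosen by a fair coin, then copies from the other a uniformly chosen feature on which they disagree, if there is one. Initially all the traits $\eta_0(x,i)$ are independent and uniform.

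The model *clusters* if $P(\eta_t(x)\ne\eta_t(y))\to0$ for all $x,y$. It *fluctuates* if almost surely every $\eta_t(x,i)$ changes infinitely often. It *fixates* if almost surely each changes only finitely often.

### Previous results

Simulations and mean-field calculations by Vilone, Vespignani and Castellano [2] led to the conjecture, stated in [3, 4, 5], that the model clusters when $F>q$ and does not cluster when $F<q$. The following is known.

* Lanchier [3] proved clustering for $F=q=2$.
* Lanchier and Schweinsberg [4] proved clustering for $q=2$ and all $F\ge2$. Their proof uses a parity conservation law that fails for $q\ge3$.
* Lanchier and Scarlatos [5] proved fixation and absence of clustering when $F\le cq$, where $c=e^{-c}\approx0.567$, and when $(F,q)=(2,3)$.

A recent account of the rigorous literature is given in [6]. To my knowledge, neither clustering nor fluctuation has been proved for any pair $(F,q)$ with $q\ge3$.

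### The new result

**Theorem.** There is an absolute constant $C$ such that the following hold whenever $q\ge3$ and $F\ge q(\ln q)^C$.

1. The model clusters. More precisely, for all $t\ge1$,
$$F^{-24}\,t^{-1/2}\le P\big(\eta_t(0)\ne\eta_t(1)\big)\le F^{24}\,t^{-1/2}.$$
2. The model fluctuates.
3. On a path with $N$ sites, the expected number of cultural domains in the absorbing state is $o(N)$.

This proves the clustering half of the conjecture up to a polylogarithmic factor. It does not decide whether the transition is exactly at $F=q$. The constants are large and have not been optimised.

### Method

We start from the idea that Lanchier and Scarlatos [7] use for voter models with a confidence threshold, which goes back to [3, 4, 5]. Disagreements form piles of particles, and large piles are frozen. Particles are never created, and the outcome of a collision is random given the history of the piles. In [7], fixation follows because there are too few particles to pay for destroying the frozen piles. We use this accounting in the opposite direction: there are too few particles to pay for keeping them.

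If an interval contains $m$ frozen piles, every feature has at least $m$ particles in it. Collisions lower the count of a feature by one or two, so the count skips the value $m$ with probability of order $1/q$. When $F\gg q$, the counts therefore cannot all settle at $m$. Section 3 makes this precise without assuming that the features evolve independently. Sections 4 and 5 deduce that a typical space-time box either loses all its frozen piles or consumes very many particles. Section 6 shows that the second alternative cannot occur often.

The auxiliary devices are classical: the martingale of descendants used in [5], Doob transforms, Khas'minskii's exponential bound, and a Peierls count across scales. The versions we need are proved below.

## 2. Particles, cuts and rare events

Identify edges with $\mathbb Z+\frac12$. Put a particle at *level* $i$ on an edge if its endpoints differ in feature $i$. Initially the particles are present independently, with probability $1-1/q$. Set $\theta=1/(q-1)\le\frac12$.

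By [5, Section 2 and Lemma 3], the particles form a Markov process with the following rules.

* On an edge with $n$ particles, each particle jumps at rate $r(n)=1/n-1/F$, to the left or right with equal probability.
* A jump onto a particle of the same level is a *collision*. Independently of the past of the particle system, both particles are removed with probability $\theta$. Otherwise only the jumping particle is removed.

We always use the filtration of this process. An edge with $F$ particles is a *wall*. Particles not in walls are *active*. An active particle has rate in $[F^{-2},1]$, and rate at least $\frac12$ if it is alone on its edge. Write $n_i(x,y)$ for the number of level-$i$ particles between sites $x\le y$.

**Cuts.** A level-$i$ *cut* is a path that starts at some edge at some time, and follows every jump of a level-$i$ particle from its current edge. It separates the sites whose $i$th feature descends from the left of its starting point from those whose $i$th feature descends from the right.

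A cut makes symmetric unit steps at rate at most $1$. Cuts of one level keep their order and stay together once they meet. Cuts on different edges never jump simultaneously. The number of level-$i$ particles strictly between two level-$i$ cuts never increases.

**Families.** Fix a level and an origin of time. Let $c_u^-\le c_u^+$ be the cuts started at $u-\frac12$ and $u+\frac12$ at time $0$. The *family* of $u$ is the set of $N_u=c_u^+-c_u^-$ sites between them. No particle of this level lies between two sites of one family.

For nonempty families $u<v$, let $n_{uv}$ be the number of particles of this level between them. While both stay nonempty, $n_{uv}$ changes only when two of those particles collide. It then drops by $2$ with probability $\theta$, and by $1$ otherwise.

**Rare events.** Fix an initial configuration and a time interval $[0,T]$. An event is *$\varepsilon$-rare in an interval $\Lambda$* if there is a nonnegative right-continuous supermartingale $Z$ of finite variation such that:

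* $Z_0\le\varepsilon$;
* $Z$ jumps only when a particle jumps from an edge of $\Lambda$;
* on the event, $Z_t\ge1$ for some $t\le T$.

We may stop $Z$ when it first reaches $[1,\infty)$. Adding the supermartingales shows that the values of $\varepsilon$ add under unions.

By integration by parts, a product of nonnegative finite-variation supermartingales with no common jumps is a supermartingale. We use this for different levels and for disjoint intervals. In particular,
$$P(E_1\cap\dots\cap E_n)\le\varepsilon_1\cdots\varepsilon_n\quad\text{if the $E_j$ are $\varepsilon_j$-rare in disjoint intervals.}\tag{1}$$
Drifts and stopping times may depend on the whole configuration. Only the jumps have to be local.

## 3. Particle counts between two markers

A *marker* $(x,g)$, with $g\ge1$ an integer, is the set of sites $z$ with $|z-x|<g$. It is *$K$-confined up to time $t$* if during $[0,t]$ no cut has gone from distance at most $g$ from $x$ to distance more than $Kg$ from $x$. This refers to cuts of all levels and all starting times.

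Throughout this section, fix an integer $K\ge72^2$ and a *pair* of markers $(x,g),(y,h)$ with
$$x':=x+g-1<y':=y-h+1.$$
The *hull* of the pair is the smallest interval containing both markers. The pair is *open* at time $t$ if no wall lies between two sites of the same marker.

Let $\sigma$ be the first time that $K$-confinement fails for one of the markers. All processes in this section are stopped at $\sigma$. Rarity refers to any interval containing $x\pm(Kg+1)$ and $y\pm(Kh+1)$. For $m\ge1$ put
$$\tau_i^m=\inf\{t\ge0:n_i(x,y)<m\}.$$

**Lemma 1 (deficits persist).** Let $D>0$. Outside an $\exp(-D/(16K^2))$-rare event, the following holds for all $t<\sigma$. If $\tau_i^m\le t$ for at least $D$ levels, then at time $t$ at least $D/(16K^2)$ levels have $n_i(x',y')<m$.

*Proof.* At time $\tau_i^m$, start level-$i$ cuts $X$ at $x-\frac12$ and $Y$ at $y+\frac12$. Let
$$P_i=\frac{(x'+\frac12-X)(Y-y'+\frac12)}{gh},$$
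stopped when it vanishes. It starts at $1$ and is at most $4K^2$. While $P_i>0$ the two cuts are distinct, so $P_i$ is a martingale. Moreover, all edges between $x'$ and $y'$ are then strictly between the cuts, so $n_i(x',y')<m$.

Put $\kappa=1/(8K^2)$. The process
$$\prod_{i:\,\tau_i^m\le t}\frac{1-\kappa P_i(t)}{1-\kappa}$$
is a positive martingale starting at $1$. If it has at least $D$ factors and fewer than $\kappa D/2$ of the $P_i$ are positive, its value is at least $e^{\kappa D}2^{-\kappa D/2}\ge e^{\kappa D/2}$. ∎

### Weights

Fix a level. Let $U=(x-g,x]\cap\mathbb Z$ and $V=[y,y+h)\cap\mathbb Z$. Let $a^-<a^+$ be the edges bounding $U$. For $u\in U$ put
$$M_u=(c_u^+-c_u^-)(c_u^+-a^-)(a^+-c_u^-).$$
All three factors are positive exactly when the family of $u$ meets $U$. Define $M_v$ for $v\in V$ in the same way. Call $(u,v)$ *live* at time $t$ if $M_uM_v>0$ and $n_{uv}\ge2$ throughout $[0,t]$.

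For a live $(u,v)$, the four cuts are distinct and $M_uM_v$ is convex in each of them. Its drift is therefore $\gamma M_uM_v$ for some bounded $\gamma\ge0$. Hence
$$W_{uv}(t)=\frac{M_u(t)M_v(t)}{\sum_{u',v'}M_{u'}(0)M_{v'}(0)}\exp\Big(-\int_0^t\gamma\,ds\Big),$$
stopped when $(u,v)$ ceases to be live, is a nonnegative martingale. We have $\sum_{u,v} W_{uv}(0)=1$.

Initially
$$\sum_{u\in U}M_u(0)=\frac{g(g+1)(g+2)}6,\qquad \frac{M_u(0)}{\sum_{u'}M_{u'}(0)}\le\frac3{2g}.\tag{2}$$
Families are disjoint. So up to and including time $\sigma$, the sum of $M_u$ over the families meeting $U$ is at most $(2Kg+1)(K+1)^2g^2\le12K^3g^3$. Consequently, at any $t\le\sigma$, the $W_{uv}(t)$ that were not stopped before $t$ have sum at most
$$(72K^3)^2\le\Gamma:=K^7.\tag{3}$$

For level $i$, let $W_i^m(t)$ be the sum of $W_{uv}(t)$ over the live $(u,v)$ with $n_{uv}>m$. Thus $W_i^1$ is the total live weight. It is a supermartingale with values in $[0,\Gamma]$, and $W_i^1(0)\le1$.

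Define $\varphi_m(n)=1$ for $n<m$, $\varphi_m(m)=0$, and
$$\varphi_m(n)=(1-\theta)\varphi_m(n-1)+\theta\varphi_m(n-2)\qquad(n>m).$$
This is the probability that a count descending from $n$ misses $m$. Since $\varphi_m(m+1)=\theta$ and $\varphi_m(m+2)=\theta(1-\theta)$,
$$\theta/2\le\varphi_m(n)\le\theta\qquad(n>m).\tag{4}$$

For level $i$ put
$$Z_i^m=\sum_{u\in U,\,v\in V}W_{uv}\,\varphi_m(n_{uv}).$$
Each term is stopped when $W_{uv}=0$ or $n_{uv}\le m$, and the whole sum is stopped at $\tau_i^m$. The outcome of a collision does not affect the cut positions just after it. So the recursion for $\varphi_m$ makes $Z_i^m$ a martingale.

If the families $u,v$ meet $U,V$ respectively, then $n_{uv}\ge n_i(x,y)$. Therefore every term stopped before $\tau_i^m\wedge\sigma$ is zero. By (3) and (4),
$$0\le Z_i^m\le\Gamma,\qquad Z_i^m(t)\le\theta\,W_i^m(t)\quad\text{for }t<\tau_i^m\wedge\sigma.\tag{5}$$

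**Lemma 2 (deficit or surplus).** Suppose that $0<D\le\theta F/(32\Gamma)$ and
$$\sum_iZ_i^m(0)\ge\theta F/4.\tag{H}$$
Outside an $e^{-D}$-rare event, the following holds for all $t<\sigma$. If $\tau_i^m\le t$ for fewer than $D$ levels, then $\sum_iW_i^m(t)\ge F/32$.

*Proof.* The martingale $\prod_i(1-Z_i^m/(2\Gamma))$ starts at no more than $e^{-\theta F/(8\Gamma)}$. Each factor is at least $\frac12$, and also at least $e^{-Z_i^m/\Gamma}$. If the conclusion fails at time $t$, then by (5) the product is at least
$$2^{-D}e^{-\theta F/(32\Gamma)}\ge e^{-\theta F/(16\Gamma)}.$$
This is at least $e^D$ times its initial value. ∎

**Lemma 3 (weighted time).** Let $\beta_i(t)\in\{0,1\}$ be adapted and right-continuous, and let $a>0$. Outside an $e^{-F/\Gamma}$-rare event, if $\sigma>T$ and $\int_0^T\beta_i\,dt\le a$ for every $i$, then
$$\int_0^T\sum_i\beta_iW_i^1\,dt\le4aF.$$

*Proof.* Let $A_i(t)=\min(a,\int_0^t\beta_i\,ds)$ and
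$$Y_i=(a-A_i)W_i^1+\int_0^tW_i^1\,dA_i.$$
Then $dY_i=(a-A_i)\,dW_i^1$. So $Y_i$ is a supermartingale with values in $[0,a\Gamma]$, and $Y_i(0)\le a$.

The supermartingale $\prod_i(1+Y_i/(a\Gamma))$ starts at no more than $e^{F/\Gamma}$. If the conclusion fails, then $\sum_i Y_i(T)>4aF$. Since $1+z\ge2^z$ on $[0,1]$, the product is then at least $2^{4F/\Gamma}\ge e^{2F/\Gamma}$. ∎

## 4. Motion inside one box

Put $\omega=\lceil\ln F\rceil$. From now on we assume that
$$F\text{ exceeds a large absolute constant, and }F\ge q\,\omega^{700}.\tag{6}$$
The hypothesis of the theorem implies (6) when $C$ is large. Indeed, $\ln q\ge\ln3>1$, so $F$ is large. If $F\ge q^2$, use $\sqrt F\ge\omega^{700}$. Otherwise $\omega\le3\ln q\le(\ln q)^{13}$.

Let $L\ge F^{20}$ be a power of $\omega$, and set
$$T=L^2\omega^{-6},\qquad d=L\omega^{-2},\qquad \ell=L\omega^{-40},\qquad \rho=L\omega^{-50}.$$
Let $B=[jL,(j+1)L]$, and let $B^{(s)}$ be $B$ enlarged by $sL$ on each side.

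Call an event *negligible* if it is $F^{-1}$-rare in $B^{(10)}$. For any absolute constant $c>0$, a union of $F^{O(1)}$ events that are each $2e^{-c\omega^2}$-rare in $B^{(10)}$ is negligible.

Level $i$ is *busy* if $B^{(2)}$ contains an active level-$i$ particle with another level-$i$ particle within distance $\ell$. Let $\beta_i(t)$ be the indicator of this event.

**Lemma 4.** For any initial configuration, the following hold on $[0,T]$ outside a bounded number of negligible events.

* **(a)** Every cut started in $B^{(7)}$, at any time, stays within $3d$ of its starting point.
* **(b)** Every level is busy for a total time of at most $\omega^{-30}T$.
* **(c)** The time integral of the number of active particles in $B^{(1)}$ is at most $F^3\omega^2L^2$.
* **(d)** If $L\le F^{21}$, then at each level each site of $B^{(3)}$ belongs, over the course of $[0,T]$, to at most $3\omega^3$ different families.

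*Proof.* **Displacement.** At each level, start cuts at time $0$ at the edges $z+\frac12$, for $z\in d\mathbb Z\cap B^{(8)}$. Let $X$ be the displacement of one of them, stopped when $|X|=d$. With $\alpha=d/(2T)\le1$, the process $\cosh(\alpha X)e^{-\alpha^2t}$ is a supermartingale. So the event that $|X|$ reaches $d$ is $2e^{-\omega^2/4}$-rare.

Let $\sigma_0$ be the first time this happens for one of these cuts. Then $\{\sigma_0\le T\}$ is negligible. Until $\sigma_0$, every cut started in $B^{(7)}$ is trapped between two consecutive cuts of this grid. This gives (a). All processes below are stopped at $\sigma_0$.

**Jumps next to small families.** For an integer $s\ge1$, consider the level-$i$ particles in $B^{(5)}$ that border a nonempty family of at most $s$ sites. Let $C_i(s)$ be the time integral, up to the current time, of their total jump rate. Put
$$\psi(n)=\sum_{k=1}^n(s-k+1)_+,\qquad\Phi=\sum_{u\in B^{(6)}}\psi(N_u).$$
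Then $0\le\Phi\le H:=14sL$. The second difference of $\psi$ is $-1$ on $\{1,\dots,s\}$ and $0$ beyond, so $\Phi+C_i(s)/2$ is a supermartingale. Hence so is $(1+\Phi/H)e^{C_i(s)/(4H)}$. It follows that, outside a negligible event,
$$C_i(s)<\omega^2sL\quad\text{at time $T$, for all $i$ and all }s\in\{\lceil\sqrt L\rceil,\ell,L\}.\tag{7}$$
By (a), $C_i(L)$ counts all level-$i$ particles in $B^{(5)}$. Active particles have rate at least $F^{-2}$, so (c) follows.

**Shared edges.** Fix levels $i\ne j$ and let $s=\lceil\sqrt L\rceil$. Call an edge *isolated* if it carries particles of both levels, and no other particle of either level is within distance $s$. Let $S_{ij}$ be the time integral of the total jump rate of the level-$i$ particles on isolated edges of $B^{(2)}$.

Put $\chi(x)=(1-\operatorname{dist}(x,B^{(3)})/L)_+$, so that $\sum_x\chi(x)=8L$. Let $J(x,y)=\mathbf 1\{n_j(x,y)\ge1\}$ and
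$$\Psi=\sum_{x<y}\chi(x)\chi(y)\,\mathbf 1\{n_i(x,y)\ge1\}\,J(x,y)\le32L^2.$$

Consider a level-$i$ particle at $z+\frac12$. Let $\mathcal D_-\ni z$ and $\mathcal D_+\ni z+1$ be the adjacent maximal intervals of sites containing no level-$i$ particle. Treat every collision as removing only the jumping particle, which can only increase $\Psi$. The changes in $\Psi$ caused by the left jump and by the right jump then add up to
$$\sum_{x\in\mathcal D_-}\chi(x)\big[\chi(z)J(x,z)-\chi(z+1)J(x,z+1)\big]+\sum_{y\in\mathcal D_+}\chi(y)\big[\chi(z+1)J(z+1,y)-\chi(z)J(z,y)\big].$$
Each bracket is at most $1/L$, because $J$ increases with the interval. If the edge is isolated and lies in $B^{(2)}$, at least $2s$ terms equal $-1$. So the expression is always at most $8$, and at most $8-2s$ in the isolated case. The same holds with $i$ and $j$ exchanged.

Therefore
$$\Psi+sS_{ij}+4\big(2\omega^2L^2-C_i(L)-C_j(L)\big),$$
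stopped when the last bracket vanishes, is a nonnegative supermartingale. It starts below $9\omega^2L^2$. So the event that $\sigma_0>T$, (7) holds, and $S_{ij}\ge F^4L^{3/2}$ is $9\omega^2F^{-4}$-rare. The union over $i,j$ is negligible.

An edge carrying both levels that is not isolated contributes to $C_i(s)+C_j(s)$. Hence the total time during which some edge of $B^{(2)}$ holds between $2$ and $F-1$ particles is at most
$$F^2\sum_{i<j}\big(S_{ij}+C_i(s)+C_j(s)\big)\le F^8L^{3/2}\le L^2F^{-2}.$$
At all other times, the active particles in $B^{(2)}$ have rate at least $\frac12$. So level $i$ is busy for a time at most $2C_i(\ell)+L^2F^{-2}\le\omega^{-30}T$. This is (b).

**Visitors of a site.** Fix a level and a site $z\in B^{(3)}$. By (a), only families $u$ with $|u-z|\le L$ can reach $z$. For $z<u\le z+L$ put
$$X_u=c_u^--z+\tfrac12,\qquad Y_u=c_u^+-z+\tfrac12,\qquad f_u=1-X_u/Y_u.$$
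Stop $f_u$ when the family dies ($f_u=0$) or reaches $z$ ($f_u=1$). It is linear in $X_u$ and concave in $Y_u$, so it is a supermartingale.

Let $\Phi$ now be the sum of the unstopped $f_u$, and let $N$ be the number of these families that have reached $z$. Families are disjoint and $f_u\le\sum_{X_u<k\le Y_u}1/k$. Hence $\Phi\le H:=1+\ln(2L)\le22\omega$.

Removing a term equal to $1$ from $\Phi$ while raising $N$ by one does not increase
$$(1+\Phi/H)\big(1+1/(2H)\big)^N.$$
This process is therefore a supermartingale, and $\{N\ge\omega^3\}$ is $2e^{-\omega^2/66}$-rare. The same holds on the left of $z$. There are $F^{O(1)}$ sites and levels, so (d) follows. ∎

The next lemma is needed only at the first scale.

**Lemma 5.** Suppose that $L\le F^{21}$ and (d) holds. Suppose that at time $t\le T$ an interval of length $\ell$ in $B^{(2)}$ contains at least $\omega^5$ walls. Then it contains a pair of markers that is open at time $t$, is $\omega^4$-confined up to time $t$, and has a wall between the two markers.

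*Proof.* Put $p=6\omega^3$. Suppose that a cut is at $e_1$ at time $s_1$ and at $e_2<e_1$ at time $s_2$, where $s_1<s_2\le t$. Take a site between $e_2$ and $e_1$ at time $t$, and follow its ancestral line at the level of the cut. This line is either to the right of $e_1$ at time $s_1$, or to the left of $e_2$ at time $s_2$. So the family of this site has contained $e_1-\frac12$ or $e_2+\frac12$.

By (d), the sites between $e_2$ and $e_1$ belong at time $t$ to at most $p$ families. Thus *fewer than $p$ walls lie strictly between $e_2$ and $e_1$ at time $t$*. The same holds for a cut moving to the right.

The given walls delimit at least $\omega^5-1$ consecutive cells, with sizes $w_j\in[1,\ell]$. Split the list of cells into two halves. In one half, with middle index $j_0$, choose $j$ maximising $w_j2^{-|j-j_0|/p}$. Then $|j-j_0|\le p\log_2\ell=O(\omega^4)$. So the $p$ cells on either side of cell $j$ belong to the same half, and by maximality each has size at most $2w_j$.

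Place a marker $(x,g)$ with $g=\lceil w_j/2\rceil$ inside cell $j$. On each side of $x$ there are $p$ walls at distance more than $g$ and at most $g+1+4pg\le\omega^4g$. By the statement in italics, the marker is $\omega^4$-confined up to time $t$. Doing the same in the other half gives the pair. ∎

## 5. Good boxes

Set
$$b=\omega^{60},\qquad D=\omega^{330},\qquad D'=\omega^{225}.$$
Let $L_0$ be the smallest power of $\omega$ that is at least $F^{20}$, and let $L_k=b^kL_0$. Put $t_0=0$ and $t_{k+1}=t_k+L_k^2\omega^{-6}$.

The *boxes of generation $k$* are the intervals $[jL_k,(j+1)L_k]$, and their *epoch* is $[t_k,t_{k+1}]$. For such a box $B$ we use the notation of Section 4 with $L=L_k$. Time is measured, and families are defined, from the start of the epoch.

For $k\ge1$, the *children* of $B$ are the $7b$ boxes of generation $k-1$ contained in $B^{(3)}$. Every box has $7$ parents.

A box $B$ is *good* if, at the end of its epoch:

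* **(G1)** it contains at most $F^4$ particles;
* **(G2)** it contains a particle of every level;
* **(G3)** for every $z\in B\cap\rho\mathbb Z$, at least $D'$ levels have $n_i(z-2\rho,z+2\rho)=0$.

Otherwise it is *bad*. It is *crowded* if it has more than $28$ bad children. It is *costly* if at least $F^{24}$ collisions occur in $B^{(2)}$ during its epoch.

**Proposition 6.** One can declare each box *lucky* or *unlucky* so that:

1. every lucky box satisfies Lemma 4(a);
2. every lucky box is good, crowded or costly;
3. any $n$ given boxes are all unlucky with probability at most $F^{-n/44}$.

*Proof.* Condition on the past at the start of the epoch. Declare $B$ unlucky on the exceptional events of Lemma 4. If $B$ is crowded, nothing more is needed. Otherwise we also declare it unlucky on a bounded number of negligible events described below. For $k=0$ we add some unlikely initial configurations in $B^{(2)}$. We must show that a lucky box that is neither crowded nor costly is good.

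**Step 1: (G2).** Choose $\lfloor\omega^2/100\rfloor$ non-overlapping intervals of length $100d$ in $B$. Divide each into consecutive parts of lengths $10d,30d,20d,30d,10d$.

At time $0$, every level has a particle in every middle part. For $k\ge1$ this holds because each middle part contains a good child. For $k=0$ it fails with probability at most $F\omega^2q^{-d}$, and we then declare $B$ unlucky.

Fix a level and one of these intervals. Consider
$$Q=(30d)^{-2}\sum_{u,v}N_uN_v\,\varphi_1(n_{uv}),$$
stopped at $\sigma_0$. Here $u$ runs over the $30d$ sites of the second part and $v$ over those of the fourth. Each term is a martingale:

* if $n_{uv}\ge2$, the four cuts are distinct and the recursion for $\varphi_1$ applies;
* if $n_{uv}=1$, the term stays zero;
* if $n_{uv}=0$, only the two outer cuts can move.

By (4), $Q_0\le\frac12$. If the level has no particle in $B$ at time $T<\sigma_0$, then $Q_T\ge(24/30)^2=0.64$ by Lemma 4(a). The martingales for different intervals have no common jumps. Multiplying them shows that this event is $(0.5/0.64)^{\lfloor\omega^2/100\rfloor}$-rare. Thus (G2) holds outside a negligible event.

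**Step 2: good children contain no wall during the epoch.** Let $k\ge1$ and $\rho'=\rho/b$. For each $z\in\rho'\mathbb Z$ in a good child, apply Lemma 1 to the markers $(z\pm2\rho',\rho')$, with $m=1$, $K=\omega^{110}$, and $D'$ in place of $D$.

Since $K\rho'=L$, Lemma 4(a) gives confinement. By (G3) for the child, $\tau_i^1=0$ for at least $D'$ levels. So, outside an $e^{-\omega^5/16}$-rare event, at every time some level has no particle in $[z-\rho',z+\rho']$. This excludes walls there. The union of the exceptional events over $z$ is negligible.

**Step 3: choice of markers.** For $z\in B^{(1)}\cap\rho\mathbb Z$, consider the left markers $(z-3a\rho,\rho)$ and the right markers $(z+3a\rho,\rho)$, for $1\le a\le\omega^5$. They are disjoint and lie within $\ell/2$ of $z$.

* If $k\ge1$, choose one left and one right marker that meet no bad child. This is possible because each bad child meets at most one marker. Call this the *standard pair at $z$*. By Step 2 it is open throughout the epoch.
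* If $k=0$, all $\omega^{10}$ left–right pairs are *standard pairs at $z$*. In this case we also use the *auxiliary pairs*: all pairs of markers, of any radii, whose hull lies in $B^{(2)}$ and has length at most $\ell$.

For standard pairs take $K=\omega^{50}$. Then $K\rho=L$, so they are confined throughout the epoch. For auxiliary pairs take $K=\omega^4$. In both cases (6) gives $D\le\theta F/(32\Gamma)$.

To each pair attach a set $\mathcal M$ of positive integers. For $k=0$, let $\mathcal M=\{1,\dots,\ell\}$. For $k\ge1$, let $\mathcal M$ consist of $1$ and all positive numbers $n_{uv}(0)-s$, over all levels, all $(u,v)\in U\times V$, and all integers $0\le s\le2F^{24}$. In the latter case (G1) shows that the two markers initially contain at most $7bF^4$ particles. So $|\mathcal M|=F^{O(1)}$ in both cases, uniformly in $k$.

We now verify (H) for $m\in\mathcal M$.

For $k\ge1$, fix a level and $v\in V$. The sites $u\in U$ with $n_{uv}(0)=m$ form an interval containing no particle of that level. By (G2) for the children, it has at most $3L/b$ sites. By (2), these sites carry at most half of the weight. Hence $Z_i^m(0)\ge\theta/4$ by (4).

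For $k=0$, condition on all but one of the edges between $u$ and $v$. Then, for some $n$, the count $n_{uv}(0)$ equals $n$ with probability $1/q$ and $n+1$ otherwise. In each of the cases $n=m$, $n=m-1$ and $n\notin\{m-1,m\}$, we get $E\varphi_m(n_{uv}(0))\ge\theta/2$. The variables $Z_i^m(0)$ are independent over $i$ and lie in $[0,1]$. By Chernoff's bound, (H) fails with probability at most $e^{-\theta F/16}$. Declare $B$ unlucky if it fails for some pair and some $m\in\mathcal M$.

Apply Lemmas 1 and 2 to all these pairs and all $m\in\mathcal M$. Apply Lemma 3 to the standard pairs, with the busy indicators $\beta_i$ and $a=\omega^{-30}T$. There are $F^{O(1)}$ applications, each with an $e^{-\omega^2}$-rare exception. Their union is negligible.

**Step 4: open pairs force busy levels.** Consider one of our pairs, open at time $t$ and confined up to time $t$. Let $m$ be the number of walls between its markers. Suppose that either

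* (i) $\tau_i^1\le t$ for fewer than $D$ levels, or
* (ii) $m\in\mathcal M$.

We claim that
$$\sum_i\beta_i(t)W_i^1(t)\ge F/32.\tag{8}$$

Since the pair is open, exactly $m$ walls lie between the families of any live $(u,v)$. So $n_{uv}\ge m$. If $n_{uv}>m$, one of the $n_{uv}\ge2$ particles between the families is active. All these particles lie in the hull, so the level is busy.

Suppose that $m\in\mathcal M$. Every level has $n_i(x',y')\ge m$ at time $t$. By Lemma 1, fewer than $D$ levels have $\tau_i^m\le t$. Lemma 2 gives $\sum_iW_i^m(t)\ge F/32$, and (8) follows.

Suppose that $m\notin\mathcal M$, so that (i) holds. Since $B$ is not costly, every live $(u,v)$ has $n_{uv}(t)\in\mathcal M$. Hence $n_{uv}(t)>m$, and every level with positive live weight is busy. Lemma 2, applied with the value $1$, gives (8).

**Step 5: many levels empty out.** Fix $z\in B^{(1)}\cap\rho\mathbb Z$. We claim that some standard pair at $z$ has $\tau_i^1\le T/2$ for at least $D$ levels.

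Suppose not. By (8), Lemma 3 and Lemma 4(b), each standard pair at $z$ is open for a total time of at most $128\omega^{-30}T$ during $[0,T/2]$. For $k\ge1$ this is a contradiction, since the standard pair is always open.

Let $k=0$, and consider a time at which no standard pair at $z$ is open. Then all the left markers or all the right markers contain a wall. So $[z-\ell/2,z+\ell/2]$ contains at least $\omega^5$ walls. Lemma 5 supplies an auxiliary pair to which Step 4 applies through (ii).

For this pair $W_i^1\le\Gamma=\omega^{28}$. By (8), at least $F\omega^{-28}/32$ levels are busy. By Lemma 4(b), such times have total length at most $32\omega^{-2}T$. Altogether
$$T/2\le\omega^{10}\cdot128\omega^{-30}T+32\omega^{-2}T,$$
which is false for large $F$. This proves the claim.

**Step 6: (G3) and (G1).** The pair found in Step 5 has $x'\le z-2\rho$ and $y'\ge z+2\rho$. By Lemma 1, at every time in $[T/2,T]$ at least $D/(16\omega^{100})\ge D'$ levels have $n_i(z-2\rho,z+2\rho)=0$. This gives (G3). It also shows that $B^{(1)}$ contains no wall during $[T/2,T]$.

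By Lemma 4(c), at some time in $[T/2,T]$ the interval $B^{(1)}$ contains at most $2F^3\omega^8\le F^4$ particles. By Lemma 4(a), these include every particle that is in $B$ at time $T$. This gives (G1).

**Probability of being unlucky.** For $k\ge1$, given the past, being unlucky is $O(1/F)$-rare in $B^{(10)}$. For $k=0$ the same holds outside an event of probability at most $1/F$ that depends only on the initial particles in $B^{(2)}$.

Among any $n$ boxes, at least $n/22$ have the same index $j$ modulo $22$. Within one generation, these boxes have disjoint intervals $B^{(10)}$. Apply (1) in each generation, conditioning successively on the past. In generation $0$, also use the independence of the initial particles. The probability that all the boxes are unlucky is then at most $(F^{-1/2})^{n/22}$. ∎

## 6. Counting across scales

**Proposition 7.** Every box is good with probability at least $2/3$. The expected number of particles in it at the end of its epoch is at most $F^{23}$.

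*Proof.* Suppose that the box $B_*$ is bad. Let $\mathcal A$ be the smallest set of boxes that contains $B_*$ and has the following two properties.

* It contains all bad children of each of its members.
* It contains both neighbours, in the same generation, of each of its unlucky members.

By Proposition 6(3), all runs of consecutive unlucky boxes are almost surely finite. So $n=|\mathcal A|$ is finite.

*The supply of particles.* Say that $B\in\mathcal A$ *sees* a particle if that particle is in $B^{(3)}$ at the start of the epoch of $B$. By Lemma 4(a), a lucky member $B$ sees every particle that is in $B^{(2)}$ at some time of its epoch.

Moreover, a particle lying in any $B\in\mathcal A$ at the end of its epoch is seen by a member of the same generation. For lucky $B$ this was just noted. If $B$ is unlucky, then $\mathcal A$ contains the maximal unlucky run through $B$ and the two lucky boxes bordering it. Lemma 4(a) for those two boxes prevents unseen particles from entering the run.

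Assign each seen particle to a member $B$ of the lowest generation that sees it. If that generation is $0$, at most $7FL_0\le F^{23}$ particles are assigned to $B$. Otherwise the particle lies in a child of $B$ at the end of the child's epoch. This child must be good, since otherwise the particle would be seen in a lower generation. So at most $7bF^4\le F^{23}$ particles are assigned to $B$. Thus
$$\text{at most }nF^{23}\text{ particles are seen.}\tag{9}$$

*Many members are unlucky.* Each collision removes a particle, and each collision is counted by at most $5$ boxes. By (9), at most $5nF^{23}/F^{24}\le n/4$ members are both lucky and costly.

Each crowded member has more than $28$ children in $\mathcal A$, and each box has $7$ parents. So at most $n/4$ members are crowded.

Every member is bad or is a neighbour of an unlucky member. By Proposition 6(2), the remaining members, at least $n/2$ in number, are unlucky or neighbours of unlucky members. Hence at least $n/6$ members are unlucky.

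*The union bound.* Join each box to its children, its parents and its two neighbours. This graph has degree at most $8b$, and $\mathcal A$ is connected in it. There are at most $(8b)^{2n}$ connected sets of size $n$ containing $B_*$, and each has $2^n$ subsets. By Proposition 6(3),
$$P(B_*\text{ is bad},\ |\mathcal A|=n)\le\big(128\,b^2F^{-1/264}\big)^n\le4^{-n},$$
since $b=\omega^{60}$ and $F$ is large.

Summing over $n$ gives $P(B_*\text{ is bad})\le1/3$. By (G1) and (9), the expected number of particles in $B_*$ at the end of its epoch is at most $F^4+F^{23}\sum_{n\ge1}n4^{-n}\le F^{23}$. ∎

### Proof of the theorem

**Part 1.** Let $\delta(t)$ be the expected number of particles on an edge. The number of particles in an interval can increase only through its two ends, at a bounded rate. By translation invariance, $\delta$ is therefore nonincreasing. Also
$$\delta(t)/F\le P\big(\eta_t(0)\ne\eta_t(1)\big)\le\delta(t).$$

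Proposition 7 and (G2) give
$$\frac{2F}{3L_k}\le\delta(t_{k+1})\le\frac{F^{23}}{L_k}.$$
We have $L_k\omega^{-3}\le\sqrt{t_{k+1}}\le L_k$. So for $t_{k+1}\le t\le t_{k+2}$,
$$\frac{2}{3b\omega^3\sqrt t}\le P\big(\eta_t(0)\ne\eta_t(1)\big)\le\frac{bF^{23}}{\sqrt t}.$$
This implies the stated bounds for $t\ge t_1$.

For $1\le t\le t_1$, the upper bound is trivial because $\sqrt t\le F^{21}$. The lower bound follows from $\delta(t)/F\ge2/(3L_0)$. Clustering follows by summing over the edges between $x$ and $y$.

**Part 2.** Fix a feature $i$, and suppose that $\eta_t(0,i)$ is eventually constant with positive probability. In the standard graphical construction, the process is a translation-equivariant function of independent, identically distributed data. It is therefore ergodic under spatial shifts, so almost surely some sites have a limiting $i$th trait.

By clustering, all these limits are almost surely equal. Their common value is shift invariant, hence deterministic. This contradicts the symmetry between the $q$ traits.

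**Part 3.** On a finite path the number of particles never increases, and the number of domains is at most one more than the number of particles. Fix $t$, and couple the path with $\mathbb Z$ using the same initial cultures and clocks. Up to time $t$, the two processes agree between the first and the last edge of the path whose clocks have not rung. The expected number of other sites is bounded in $N$. Hence
$$\limsup_{N\to\infty}\frac{E[\text{final number of domains}]}N\le\delta(t).$$
Letting $t\to\infty$ completes the proof. ∎
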